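\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the ultrametric Maillet-Malgrange theorem]
{A short proof of the ultrametric Maillet-Malgrange theorem for
nonlinear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Di Vizio's theorem on the $q$-Gevrey order of
formal solutions of nonlinear analytic $q$-difference equations over an
ultrametric field. It consists of one Taylor expansion, two estimates of exponents
and one induction. It needs neither a normal form of the equation nor an implicit
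function theorem, and it treats finite and infinite slopes together. We recover the
bounds on the degree and the order of the coefficients when $q$ is a parameter, and
we show that a small change in the induction gives the complex theorem as well.
\end{abstract}

\maketitle

\section*{Introduction}

The divergence of a formal solution of an algebraic differential equation is at worst
factorial. This is a theorem of E. Maillet \cite{Maillet}, which B. Malgrange
\cite{Malgrange} extended to analytic equations, reading the Gevrey order from
the Newton polygon of the linearized operator. For $q$-difference equations with
$|q|>1$, the corresponding result is due to C. Zhang \cite{Zhang} over $\C$ and
to L. Di Vizio \cite{DV} over an ultrametric field, where the linear case had been
settled by J.-P. B\'ezivin and A. Boutabaa \cite{BB}.

Both \cite{Zhang} and \cite{DV} follow Malgrange's method: one derives a normal form
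for the equation satisfied by a tail of the solution, inserts a scaling parameter,
and applies the implicit function theorem between Banach spaces of series. The
method is still in use; see \cite{GP}. Over $\C$ there are other approaches.
J. Cano and P. Fortuny Ayuso \cite{CF} obtain the theorem through the
Newton-Puiseux process. Ph. Barbe and W. P. McCormick \cite{BM} analyze the recursion for
the coefficients of polynomial equations in reduced form, and obtain much finer
asymptotics. For convergence results proved with majorant equations, see \cite{GGL}.

In this note we prove the main theorem of \cite{DV}, in its full generality, directly
from the given equation. We express each coefficient of the solution in terms of the
earlier ones. A fixed number of most recent coefficients enter linearly, and the
Newton polygon controls their contribution. The older ones can be estimated monomial
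by monomial, without regard to cancellation. After division by the Gevrey weight we
are left with
$$
u_h\leq K\max\{u_{t_1}\cdots u_{t_d}\ :\ t_\nu<h,\ t_1+\dots+t_d\leq h+l\},
$$
where $K$ and $l$ are constants, and a short induction shows that such a sequence
grows at most geometrically. The whole proof is \S\ref{sec:mainproof}, and it relies
on no outside result.

The ingredients have classical sources. The identity \eqref{eq:rec} below is a
$q$-analog of the recursion that Hurwitz \cite{Hurwitz} used for algebraic
differential equations (see also \cite{DL,Mahler}). An induction with a shifted linear
exponent is the usual elementary route to Eisenstein's theorem on algebraic series
(for that theorem see \cite{Rond}), and ultrametric recursions are estimated in a
similar way in linearization problems \cite{LZ}. Among the works on $q$-difference
equations, \cite{CF} and \cite{BM} are the closest in spirit. Our contribution is the
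observation that the inequality above holds for the unreduced equation, and that it is enough.

As was pointed out in \cite{DV}, the ultrametric theorem applies when $q$ is an
indeterminate. One obtains for instance:

\begin{thm}\label{thm:intro}
Let $F\in\C[q,x,w_0,\dots,w_n]$ be nonzero, and let $y=\sum_{h\geq0}y_hx^h\in\C(q)[[x]]$
satisfy $F(q,x,y(x),\dots,y(q^nx))=0$. There is a constant $C$ such that, for all $h\geq1$,
$$
\deg_q y_h\leq \frac{nh^2}{2}+Ch
\qquad\text{and}\qquad
\ord_q y_h\geq-\frac{nh^2}{2}-Ch.
$$
\end{thm}

The separate result of \cite{DV} for $|q|=1$ is not considered here.

\section{The ultrametric Maillet-Malgrange theorem}

Throughout this section $\Omega$ is a complete ultrametric field of any
characteristic, and $q\in\Omega$ satisfies $|q|>1$.

\subsection{The Newton polygon of a linear operator}\label{sec:polygon}

Let $\sigma_q$ be the operator $f(x)\mapsto f(qx)$ on $\Omega[[x]]$, and consider a
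nonzero operator
$$
\cL=\sum_{i=0}^n a_i\sigma_q^i,\qquad a_i=\sum_{j\geq0}a_{i,j}x^j\in\Omega[[x]].
$$
Its \emph{Newton polygon} is the convex hull of the points $(i,j)$ with $a_i\neq0$
and $j\geq\ord_x a_i$. Its left and right vertical sides are given the slopes
$-\infty$ and $+\infty$. Let $r\in\,]0,+\infty]$ be the smallest positive slope, and put
$$
l=\min_i\ord_x a_i,\qquad m=\max\{i:\ord_x a_i=l\},\qquad s=1/r,
$$
with $1/{+\infty}=0$. The side of slope $r$ starts at the vertex $(m,l)$. Hence, by
convexity,
\begin{equation}\label{eq:polygon}
a_{i,l+e}\neq0\quad\Longrightarrow\quad e\geq 0\ \text{ and }\ i-m\leq se.
\end{equation}
This is the only property of the polygon that we shall need.

\subsection{Statement of the main result}

Let $F\in\Omega[[x,w_0,\dots,w_n]]$ be convergent near the origin. For
$f\in x\Omega[[x]]$ we abbreviate
$$
F[f]=F(x,f(x),f(qx),\dots,f(q^nx)).
$$
Fix a formal solution $\varphi=\sum_{h\geq1}\varphi_hx^h$ of the equation $F[\varphi]=0$.
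The \emph{linearized operator} along $\varphi$ is
$$
\cF_\varphi=\sum_{i=0}^n a_i\sigma_q^i,\qquad a_i=\frac{\partial F}{\partial w_i}[\varphi].
$$

\begin{defn}
The series $\varphi$ is \emph{$q$-Gevrey of order $s$} if there is a constant $C$
such that $|\varphi_h|\leq C^h|q|^{sh^2/2}$ for all $h\geq1$.
\end{defn}

Writing $h(h-1)/2$ for $h^2/2$, as in \cite{DV}, only changes $C$.

\begin{thm}[{\cite[Theorem 4]{DV}}]\label{thm:main}
Assume that $\frac{\partial F}{\partial w_n}[\varphi]\neq0$, and let $r\in\,]0,+\infty]$ be
the smallest positive slope of the Newton polygon of $\cF_\varphi$. Then $\varphi$ is
$q$-Gevrey of order $1/r$.
\end{thm}

\begin{cor}[cf. {\cite[Corollary 5]{DV}}]\label{cor:main}
Assume only that $F\neq0$. Then $\varphi$ is $q$-Gevrey of some order. If $\Omega$ has
characteristic zero, it is $q$-Gevrey of order $n$.
\end{cor}

\subsection{The case of an indeterminate $q$}

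Let $F$ and $y$ be as in Theorem \ref{thm:intro}. Since $F$ is a polynomial, we may
translate the variables $w_i$ by $y_0$. For the norm $|f|=2^{\deg_qf}$ on $\C(q)$ we have
$|q|>1$, and the results above apply to $y(x)-y_0$. For the norm $|f|=2^{-\ord_qf}$ we have
$|q^{-1}|>1$. They then apply to $y(q^nx)-y_0$, which solves a $q^{-1}$-difference equation
with the variables $w_i$ in reverse order, and hence with the reflected Newton polygon.
Thus Corollary \ref{cor:main} gives Theorem \ref{thm:intro}, and Theorem \ref{thm:main}
gives the following refinement.\footnote{Compare \cite[Theorem 6]{DV}. The sign of the
quadratic term in (2) is the one used in the example of \cite[\S2.1]{DV}.}

\begin{thm}\label{thm:param}
Let $\sum_i a_i\sigma_q^i$ be the linearized operator of $F$ along $y$.
\begin{enumerate}
\item If $a_n\neq0$ and $r$ is the smallest positive slope, then
$\deg_qy_h\leq h^2/(2r)+Ch$ for some $C$ and all $h\geq1$.
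\item If $a_0\neq0$ and $r'$ is the largest negative slope, then
$\ord_qy_h\geq -h^2/(2|r'|)-Ch$ for some $C$ and all $h\geq1$.
\end{enumerate}
\end{thm}

\section{Examples}

\subsection{The $q$-Catalan equation}

For $n\geq1$, consider $y(x)=x+y(x)y(q^nx)$ with $y(0)=0$. The linearized operator is
$1-y(q^nx)-y(x)\sigma_q^n$, so that $l=m=0$ and $r=1/n$. We have
$$
y_1=1,\qquad y_h=\sum_{t=1}^{h-1}q^{nt}y_ty_{h-t}\quad(h\geq2).
$$
The $y_h$ are polynomials in $q$ with nonnegative coefficients, so the term $t=h-1$ gives
$\deg_qy_h\geq nh(h-1)/2$ by induction. Hence neither the order $1/r$ in Theorem
\ref{thm:main} nor the order $n$ in Corollary \ref{cor:main} can be lowered in general.

\subsection{A $q$-Painlev\'e II equation}

The following example, in which $l>0$, is taken from \cite[\S2.2]{DV}:
$$
(y(x)+x)\,(y(x)y(qx)-1)\,(y(x)y(x/q)-1)=qx^2y(x).
$$
If $y=1+y_1x+\cdots$ is a solution, the coefficient of $x^2$ gives $y_1=\pm q/(1+q)$.
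Modulo $x^2$, the linearized operator is then $\pm x\,(q\sigma_q^{-1}+1+q+\sigma_q)$. After
replacing $x$ by $qx$ we have an equation with $n=m=2$ and $l=1$, whose only finite slope
is $0$. By Theorem \ref{thm:param}, $\deg_qy_h\leq Ch$ and $\ord_qy_h\geq-Ch$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Take $l$, $m$, $s$ as in \S\ref{sec:polygon} for the operator $\cF_\varphi$. As $a_n\neq0$,
it follows from \eqref{eq:polygon} that $s>0$ or $m=n$. In either case we can fix an integer
$k\geq1$ with
\begin{equation}\label{eq:k}
n-m\leq s(k-l)/2.
\end{equation}
We may assume that all the coefficients of $F$ have norm at most $1$. Indeed, $F$ is
convergent and vanishes at the origin, so it suffices to replace $F$ by
$F(cx,cw_0,\dots,cw_n)$ and $\varphi$ by $c^{-1}\varphi(cx)$, with $c\neq0$ small. This
changes $a_i(x)$ into $c\,a_i(cx)$ and preserves the polygon.

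Put $u_t=|\varphi_t|\,|q|^{mt-st^2/2}$ for $t\geq1$, so that
\begin{equation}\label{eq:u}
|q^{it}\varphi_t|=u_t\,|q|^{(i-m)t+st^2/2}.
\end{equation}
We must show that $u_t$ grows at most geometrically.

\subsubsection*{Step 1. The recursion}

Let $h\geq 2k+l$ and $\psi=\sum_{t\leq h-k}\varphi_tx^t$. Since
$2\ord_x(\varphi-\psi)>h+l$, Taylor's formula at $\varphi$ gives
$$
\cF_\varphi(\varphi-\psi)+F[\psi]\equiv F[\varphi]=0\pmod{x^{h+l+1}}.
$$
Taking the coefficient of $x^{h+l}$, denoted by $[x^{h+l}]$, we get
\begin{equation}\label{eq:rec}
\Big(\sum_{i=0}^m a_{i,l}\,q^{ih}\Big)\varphi_h
=-\sum_{e=1}^{k-1}\sum_{i=0}^n a_{i,l+e}\,q^{i(h-e)}\varphi_{h-e}-[x^{h+l}]F[\psi].
\end{equation}

\subsubsection*{Step 2. The size of the terms}

Since $|q|>1$ and $a_{m,l}\neq0$, the left side of \eqref{eq:rec} has norm
$|a_{m,l}|\,u_h\,|q|^{sh^2/2}$ for all large $h$.

Consider a nonzero term of the double sum, and put $t=h-e$. By \eqref{eq:polygon},
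$$
(i-m)t+st^2/2\leq set+st^2/2\leq sh^2/2.
$$
By \eqref{eq:u}, this term has norm at most $|a_{i,l+e}|\,u_t\,|q|^{sh^2/2}$.

Finally, $[x^{h+l}]F[\psi]$ is a finite sum of terms
$A\prod_{\nu=1}^d q^{i_\nu t_\nu}\varphi_{t_\nu}$, where $A$ is a coefficient of $F$,
$d\geq0$, $i_\nu\leq n$, $1\leq t_\nu\leq h-k$ and $\sum t_\nu\leq h+l$. By \eqref{eq:k},
$$
\sum_\nu t_\nu\Big(i_\nu-m+\frac{st_\nu}{2}\Big)
\leq(h+l)\Big(\frac{s(k-l)}{2}+\frac{s(h-k)}{2}\Big)
=\frac{s(h^2-l^2)}{2}.
$$
By \eqref{eq:u}, such a term has norm at most $u_{t_1}\cdots u_{t_d}\,|q|^{sh^2/2}$.

The finitely many $a_{i,l+e}$ in \eqref{eq:rec} do not depend on $h$. The ultrametric
inequality therefore yields a constant $K\geq1$ and an integer $b>l$ such that, for all $h>b$,
\begin{equation}\label{eq:max}
u_h\leq K\max\{u_{t_1}\cdots u_{t_d}\ :\ d\geq0,\ 1\leq t_\nu<h,\ t_1+\dots+t_d\leq h+l\},
\end{equation}
the empty product being $1$.

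\subsubsection*{Step 3. The induction}

Write $z_+=\max(z,0)$. For $h>b$, every tuple in \eqref{eq:max} satisfies
\begin{equation}\label{eq:gain}
\sum_\nu(t_\nu-b)_+\leq h-b-1.
\end{equation}
If at most one $t_\nu$ exceeds $b$, this holds because $t_\nu<h$. Otherwise the sum is
at most $h+l-2b$, and $b>l$.

Choose $C\geq1$ with $u_t\leq C^t$ for $t\leq b$, and put $B=KC^l$. We claim that
$u_h\leq C^hB^{(h-b)_+}$ for all $h\geq1$. This is true for $h\leq b$. For $h>b$, the
induction hypothesis, \eqref{eq:max} and \eqref{eq:gain} give
$$
u_h\leq K\,C^{h+l}B^{h-b-1}=C^hB^{h-b}.
$$
Hence $|\varphi_h|\leq(BC)^h|q|^{sh^2/2}$ for all $h\geq1$. \qed

\begin{rmk}\label{rmk:weak}
The hypothesis $a_n\neq0$ served only to ensure that $\cF_\varphi\neq0$ and that
\eqref{eq:k} can be satisfied when $s=0$. Moreover \eqref{eq:polygon} remains true when $s$
is increased. So if $\cF_\varphi\neq0$, the same proof shows that $\varphi$ is $q$-Gevrey of
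every order $s>0$ with $s\geq1/r$. Over $\C$ this refinement is found in \cite{CF}.
\end{rmk}

\subsection{Proof of Corollary \ref{cor:main}}

As in \cite{Malgrange,DV}, we pass to a derivative of the equation. Let
$W=(w_0,\dots,w_n)$, $Z=(z_0,\dots,z_n)$ and $\Phi=(\varphi(x),\dots,\varphi(q^nx))$.
Translation by $\Phi$ is an automorphism of $\Omega[[x,Z]]$, so $F(x,\Phi+Z)\neq0$.

Suppose that $(\partial_W^\alpha F)[\varphi]\neq0$ for some multi-index $\alpha$. By Taylor's
formula this is always so in characteristic zero. Take $|\alpha|$ minimal. Then
$\alpha\neq0$, and removing one differentiation gives a convergent series $G$ with
$G[\varphi]=0$ and nonzero linearized operator. A positive slope of that operator is at
least $1/n$ if $n\geq1$. So $\varphi$ is $q$-Gevrey of order $n$, by Remark \ref{rmk:weak}
if $n\geq1$ and by Theorem \ref{thm:main} if $n=0$.

In characteristic $p>0$ we use induction on the order $\mu\geq1$ of $F(x,\Phi+Z)$ in $Z$. By
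the previous paragraph, which covers $\mu=1$, we may assume that all the
$(\partial_W^\alpha F)[\varphi]$ vanish. Write
$$
F=\sum_{\beta\in\{0,\dots,p-1\}^{n+1}}W^\beta G_\beta(x,w_0^p,\dots,w_n^p),
$$
with $G_\beta$ convergent. Applying $\partial_W^\beta$ and descending on $|\beta|$, we find
$G_\beta[\varphi^p]=0$ for every $\beta$. Taking $p$-th powers componentwise, we have
$F(x,\Phi+Z)=\sum_\beta(\Phi+Z)^\beta G_\beta(x,\Phi^p+Z^p)$, so some $G_\beta(x,\Phi^p+Z)$ has
order at most $\mu/p$ in $Z$. By induction $\varphi^p=\sum\varphi_h^px^{ph}$ is $q$-Gevrey of
some order, and therefore so is $\varphi$. \qed

\section{The complex analog}

The ultrametric inequality is not essential to the argument. To show this, we derive the
complex theorem for $q$-difference equations from the same three steps.

\begin{thm}[cf. \cite{Zhang,CF}]
Theorem \ref{thm:main} also holds for $\Omega=\C$ and $|q|>1$.
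\end{thm}

\begin{proof}
Choose the scaling factor $c$ so that the absolute values of the coefficients of $F$ have sum
at most $1$. Step 1 is unchanged. In Step 2, the left side of \eqref{eq:rec} has absolute
value at least $\frac12|a_{m,l}|\,u_h\,|q|^{sh^2/2}$ for large $h$, and the two estimates of
exponents are the same. Grouping the terms of $[x^{h+l}]F[\psi]$ by monomials of $F$, we
obtain $K\geq1$ and $b>l$ such that, for $h>b$,
$$
u_h\leq K\max_{d\geq0,\ 0\leq N\leq h+l}\
\sum_{\substack{t_1+\dots+t_d=N\\ 1\leq t_\nu<h}}u_{t_1}\cdots u_{t_d}.
$$
We absorb the sum with the classical weights $\theta_0=1$ and $\theta_t=1/(16t^2)$, $t\geq1$.
For $N\geq1$ they satisfy
$$
\sum_{0<t<N}\theta_t\theta_{N-t}\leq 2\cdot\frac{1}{4N^2}\sum_{t\geq1}\theta_t\leq\theta_N.
$$
Hence the sum of $\theta_{t_1}\cdots\theta_{t_d}$ over the positive $t_\nu$ with
$\sum t_\nu=N$ is at most $\theta_N$, for every $d$ and $N$. Choose $C\geq16$ with
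$u_t\leq\theta_tC^t$ for $1\leq t\leq b$, and put $B=KC^l$. The sequence $\theta_NC^N$ is
nondecreasing. So the bound $u_h\leq\theta_hC^hB^{(h-b)_+}$ follows by induction, since for
$h>b$ the inequality \eqref{eq:gain} gives
\[
u_h\leq K\,\theta_{h+l}\,C^{h+l}B^{h-b-1}\leq\theta_h\,C^hB^{h-b}.\qedhere
\]
\end{proof}

\end{document}
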